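\documentclass{amsart}
\usepackage{amssymb}

\title[Compression in types $B$ and $C$]{A Short Proof of Lenart's Compression Theorem for Hall-Littlewood Polynomials of Type $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ov}{\overline}
\newcommand{\oj}{\overline{\jmath}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Lenart obtained tableau formulas for the Hall-Littlewood polynomials of type $B$ and $C$ indexed by regular weights. He did so by grouping the terms of the alcove walk formula of Schwer and Ram, and showing that each group sums to a single product $t^a(1-t)^b$. We give a short proof of this compression theorem in both types. The central sum runs over the leaves of a binary tree whose two branches at each node have weights $t$ and $1-t$, so it can be evaluated without computation.
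\end{abstract}

\maketitle

\section{Introduction}

The Hall-Littlewood polynomials $P_\lambda(X;t)$ of a finite root system are Macdonald's spherical functions for a $p$-adic group \cite{mac}. They deform the irreducible characters, which are recovered at $t=0$, and it is natural to ask for tableau formulas for them. In type $A$, one such formula is the case $q=0$ of the Haglund-Haiman-Loehr formula for Macdonald polynomials \cite{hhl}. In arbitrary type there is a formula of Schwer \cite{schwer}, recast by Ram \cite{ram}. It is a sum over alcove walks (cf. \cite{gl1,lp}), and has many more terms.

Lenart \cite{lenA} discovered that in type $A$ the first formula results from collecting terms in the second, a process that he called compression. In \cite{lenBC} he carried out the compression in types $B$ and $C$, for regular $\lambda$, and so obtained new tableau formulas. Other compressions have been studied since. Gaussent and Littelmann \cite{gl2} gave a geometric one in all types; for its type $A$ case see Klostermann \cite{klo} and Bhattacharya \cite{bha}. Guo and Ram \cite{gr} treated the Macdonald polynomials of type $GL_n$. Recently Colmenarejo, Gagnon, and Ram \cite{cgr} compressed the alcove walk formula for Koornwinder polynomials to a sum over set-valued tableaux; they suggest a relation with \cite{lenBC}, but leave it open. We know of no proof of Lenart's theorem in types $B$ and $C$ other than the original one.

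The heart of that proof is the evaluation of a sum over chains in the Bruhat order \cite[Proposition 7.2]{lenBC}. It has three cases. One is referred to \cite{lenA}, and the other two are settled together through six interdependent identities, most of them proved by their own induction.

In this paper we replace that computation by an observation. Along the chains in question, one position of a signed permutation is compared with a list of other positions, and may trade its letter for a larger one. A trade can change the order in which the remaining letters will be met, but {\em every letter is still met exactly once}. The sum then collapses because $t+(1-t)=1$; see Proposition \ref{scan}. We also shorten the other parts of the proof. All length computations follow from one fact about a vector fixed by a reflection (Lemma \ref{mirror}). The chain of roots is read off a line segment, with no case analysis of triples of roots. The same segment reduces the statement about weights, which takes two inductions in \cite[Section 6]{lenBC}, to a telescoping sum.

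We keep Lenart's outer strategy, which is to cut the chain at the last column and to sum over one block at a time. Thus Lemma \ref{chain} and Propositions \ref{scan} and \ref{last} correspond to his Lemma 4.1 and Propositions 7.2 and 7.3. However, no result of \cite{lenBC} is assumed. The compression theorem is proved from textbook facts about Weyl groups, and the Schwer-Ram formula is needed only to deduce the tableau formula from it.

\section{The tableau formula in type $C$}\label{tabc}

The definitions in this section are those of \cite[Section 2]{lenBC}, except that we number the groups of columns from left to right and merge the cases in the definition of the statistics.

Let $n\ge 2$. Our {\em letters} are $1<\dots<n<\ov n<\dots<\ov 1$, where the bar is a change of sign. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\mathbb{R}^n$, and put $\eps_{\ov k}:=-\eps_k$ and $e_k:=\eps_1+\dots+\eps_k$. A {\em column} of height $d$ is a word $C=C(1)\dots C(d)$ whose letters have distinct absolute values. We write
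\[C[i,j]:=C(i)\dots C(j),\qquad \eps(C):=\eps_{C(1)}+\dots+\eps_{C(d)},\]
and let $\ell_+(C)$ be the number of pairs $k<l$ with $C(k)>C(l)$. The set of letters $c$ such that neither $c$ nor $\ov c$ occurs in $C[1,j]$ is denoted by $U_j(C)$. For $r<j$, the column $C(r,\oj)$ results from exchanging the entries in rows $r$ and $j$ and barring both. For a word or set $Y$, let $N_{ab}(Y)$ be the number of its letters $c$ with $a<c<b$. The truth value, $0$ or $1$, of a statement is denoted by $\chi$.

In type $C_n$ the fundamental weights are $\omega_k=e_k$. Fix a regular dominant weight
\begin{equation}\label{lambda}
\lambda=\omega_{k_1}+\dots+\omega_{k_m},\qquad k_1\le\dots\le k_m.
\end{equation}
Regularity means that each of $1,\dots,n$ occurs among the $k_i$; in particular $k_m=n$. A {\em filling} is a sequence of columns $\sigma=\cC^1\dots\cC^m$, where
\[\cC^i=C'_{i2}\dots C'_{ik_i}\,C_{i1}\dots C_{ik_i}\]
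consists of columns of height $k_i$, except that the last group $\cC^m$ stops at $C_{m1}$.

Let $D=C'_{ij}$ or $D=C_{ij}$ be any column but the last. Let $d$ be its height, and let $C$ consist of the first $d$ entries of the next column. We call $(D,C)$ a {\em step} of $\sigma$. Let $r_1<\dots<r_p$ be the rows $r<j$ in which $C$ and $D$ differ, and put
\[D_0:=D,\qquad D_q:=D_{q-1}(r_q,\oj)\quad(1\le q\le p).\]
The step is {\em legal} if $D\ge C$ entrywise, $C$ agrees with $D_p$ outside row $j$, and
\begin{equation}\label{legal}
C(j)=D_p(j)\ \text{ if $D$ is primed},\qquad C(j)\le D_p(j)\ \text{ if $D$ is unprimed}.
\end{equation}
Let $\F(\lambda)$ be the set of fillings all of whose steps are legal.

For a column $E$ and rows $r<j$, with $a:=E(r)$ and $b:=E(j)$, let
\begin{equation}\label{nu}
\nu(E;r,j):=N_{\ov b a}(E[r+1,j-1])+N_{\ov b a}(U_j(E))+\chi(a,b\ge\ov n).
\end{equation}
The statistics of a legal step are
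\begin{align}
N(D,C)&:=\sum_{q=1}^p\nu(D_{q-1};r_q,j)+N_{C(j),D_p(j)}(D[j+1,d]),\label{stat}\\
\des(D,C)&:=p+\chi(C(j)\ne D_p(j)).\nonumber
\end{align}
For $\sigma\in\F(\lambda)$ we sum over the steps:
\[N(\sigma):=\ell_+(C_{m1})+\sum N(D,C),\qquad \des(\sigma):=\sum\des(D,C).\]
Finally, the {\em content} of a filling is
\begin{equation}\label{content}
\ct(\sigma):=\frac12\sum_{i=1}^m\bigl(\eps(C'_{i2})+\eps(C_{i1})\bigr),
\end{equation}
where $C'_{i2}$ stands for $C_{i1}$ if $k_i=1$.

\begin{theorem}[Lenart {\cite[Theorem 2.1]{lenBC}}]\label{formula}
For every regular dominant weight $\lambda$,
\[P_\lambda(X;t)=\sum_{\sigma\in\F(\lambda)}t^{N(\sigma)}(1-t)^{\des(\sigma)}x^{\ct(\sigma)}.\]
\end{theorem}

This is an immediate consequence of Theorems \ref{sr} and \ref{main} below.

\begin{example}
Let $n=2$ and $\lambda=\omega_1+\omega_2$. Take $C_{11}=\ov1$, $C'_{22}=\ov2\,\ov1$, and $C_{21}=12$. The first step has $p=0$ and lowers row $1$. The second has $p=1$ and $\nu(\ov2\,\ov1;1,2)=1$. So this filling contributes $t(1-t)^2x^{-\eps_1}$.
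\end{example}

\section{Background on the Schwer-Ram formula}

\subsection{Root systems}
Let $\Phi$ be a finite root system with positive roots $\Phi^+$, Weyl group $W$, and length function $\ell$. An {\em inversion} of $w\in W$ is a positive root that $w$ sends to a negative root. Recall that $\ell(w)$ is the number of inversions of $w$. Moreover, for $\beta\in\Phi^+$, we have $ws_\beta<w$ in the Bruhat order if and only if $\beta$ is an inversion of $w$ \cite[Sections 1.7 and 5.7]{hum}. For a regular dominant weight $\lambda$, the Hall-Littlewood polynomial is
\[P_\lambda(X;t):=\sum_{w\in W}w\Bigl(x^\lambda\prod_{\alpha\in\Phi^+}\frac{1-tx^{-\alpha}}{1-x^{-\alpha}}\Bigr).\]

Let $\Delta$ be a sequence of positive roots. A {\em chain from $w$ along $\Delta$} is given by a subsequence $T=(\gamma_1,\dots,\gamma_s)$ of $\Delta$, subsequences being distinguished by their positions. Its elements are
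\[w,\quad ws_{\gamma_1},\quad\dots,\quad wT:=ws_{\gamma_1}\cdots s_{\gamma_s}.\]
It is {\em decreasing} or {\em increasing} if this sequence is so in the Bruhat order.

\subsection{Alcove walks}
The hyperplanes $H_{\alpha,l}:=\{y:\langle y,\alpha^\vee\rangle=l\}$, for $\alpha\in\Phi^+$ and $l\in\mathbb{Z}$, cut the ambient space into alcoves. The fundamental alcove $A_\circ$ is defined by $0<\langle y,\alpha^\vee\rangle<1$ for all $\alpha\in\Phi^+$. Take a shortest path of adjacent alcoves from $A_\circ$ to $A_\circ+\lambda$, that is, one that crosses no hyperplane twice. The sequence $\Gamma$ of the positive roots of the hyperplanes crossed is called a {\em $\lambda$-chain}.

Each term of $\Gamma$ thus comes with a hyperplane. For a subsequence $T$ of $\Gamma$, let $\widehat r_1,\dots,\widehat r_s$ be the affine reflections in its hyperplanes, in order, and put $\mu(T):=\widehat r_1\cdots\widehat r_s(\lambda)$. Let $\A(\Gamma)$ be the set of {\em admissible pairs} $(w,T)$, where $w\in W$ and $T$ is a decreasing chain from $w$ along $\Gamma$. For regular $\lambda$ these pairs encode the positively folded alcove walks. We state Ram's version of Schwer's formula in this encoding, following \cite[Section 2.2]{lenA}.

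\begin{theorem}[\cite{ram,schwer}]\label{sr}
For a regular dominant weight $\lambda$ and any $\lambda$-chain $\Gamma$,
\[P_\lambda(X;t)=\sum_{(w,T)\in\A(\Gamma)}t^{\frac12(\ell(w)+\ell(wT)-|T|)}(1-t)^{|T|}x^{w(\mu(T))}.\]
\end{theorem}

\section{Specializing the Schwer-Ram formula to type $C$}\label{specc}

Now $W$ is the group of signed permutations. We regard $w\in W$ as having a letter $w(s)$ in each of the $2n$ {\em positions} $s=1,\dots,n,\ov n,\dots,\ov1$, with $w(\ov s)=\ov{w(s)}$. We also identify $w$ with the column $w[1,n]$. The positive roots are
\[(j,l):=\eps_j-\eps_l,\qquad (j,\ov l):=\eps_j+\eps_l\qquad(j<l\le n),\qquad\text{and}\qquad (j,\oj):=2\eps_j.\]
The symbol $(j,s)$ also denotes the corresponding reflection. Right multiplication by it exchanges the letters in positions $j$ and $s$ and, if $s\ne\oj$, also those in positions $\oj$ and $\ov s$. The root $(j,s)$ is an inversion of $w$ exactly when $w(j)>w(s)$.

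For $j\le k\le n$ define the primed and unprimed {\em blocks}
\begin{align*}
\Gamma'_j&:=\bigl((1,\oj),\dots,(j-1,\oj)\bigr),\\
\Gamma_j(k)&:=\bigl((1,\oj),\dots,(j-1,\oj),\ (j,\ov{k+1}),\dots,(j,\ov n),\ (j,\oj),\ (j,n),\dots,(j,k+1)\bigr).
\end{align*}
Let $\Gamma(k)$ be the concatenation of the {\em head} $\Gamma'_2\dots\Gamma'_k$ and the {\em tail} $\Gamma_1(k)\dots\Gamma_k(k)$. As in \cite{lp}, we obtain an $\omega_k$-chain by following a perturbed straight line. We will use the integers
\begin{equation}\label{tau}
\tau(i,\oj):=\tfrac12(2^i+2^j)\qquad(i\le j),
\end{equation}
which strictly increase in the order $(1,\ov1),(1,\ov2),(2,\ov2),(1,\ov3),(2,\ov3),(3,\ov3),\dots$.

\begin{lemma}\label{chain}
There is $y\in A_\circ$ such that the segment from $y$ to $y+e_k$ crosses hyperplanes one at a time, with sequence of roots $\Gamma(k)$. The hyperplanes of the head contain $\frac12e_k$, and those of the tail contain $e_k$.
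\end{lemma}

\begin{proof}
Take $y=\eta z$ with $\eta>0$ small, where $z_i=2^{k+1}-2^i$ for $i\le k$, and $1>z_{k+1}>\dots>z_n>0$. Let $\alpha\in\Phi^+$ and $c:=\langle e_k,\alpha^\vee\rangle\in\{0,1,2\}$. The point $y+\theta e_k$, for $0\le\theta\le1$, meets $H_{\alpha,h}$ exactly when $1\le h\le c$. This hyperplane contains $\frac hc e_k$, and it is met at time
\[\theta=\frac hc-\eta\,\frac{\langle z,\alpha\rangle}{\langle e_k,\alpha\rangle}=\frac hc-\eta\,2^{k+1}+\eta\,\tau(\alpha).\]
Here $\tau$ is given by (\ref{tau}) for $i\le j\le k$, and by $\tau(j,\ov l)=2^j-z_l$ and $\tau(j,l)=2^j+z_l$ for $j\le k<l$. So the roots with $c=2$ appear just before time $\frac12$, and all roots with $c\ge1$ appear just before time $1$, each time in increasing order of $\tau$. These two lists are the head and the tail.
\end{proof}

Join translates of these segments, for $k=k_1,\dots,k_m$, by paths inside alcoves. Since all crossings are in the positive direction, no hyperplane is crossed twice. Hence $\Gamma:=\Gamma(k_1)\dots\Gamma(k_m)$ is a $\lambda$-chain. We fix it and write $\A(\lambda):=\A(\Gamma)$.

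The {\em filling map} $f$ sends $(w,T)\in\A(\lambda)$ to the following filling. The column $C'_{ij}$, respectively $C_{ij}$, consists of the first $k_i$ entries of the permutation that the chain has reached just before the block $\Gamma'_j$, respectively $\Gamma_j(k_i)$, of the $i$th factor of $\Gamma$. Note that $\Gamma$ ends with
\[\Psi:=\Gamma_1(n)\dots\Gamma_n(n)=\bigl((1,\ov1),(1,\ov2),(2,\ov2),\dots,(n,\ov n)\bigr),\]
and that the last column $C_{m1}$ is the entire permutation reached just before $\Psi$.

\begin{theorem}[Lenart {\cite[Theorem 4.6]{lenBC}}]\label{main}
Let $\lambda$ be a regular dominant weight.
\begin{enumerate}
\item The image of $f$ is $\F(\lambda)$.
\item For all $(w,T)\in\A(\lambda)$, we have $w(\mu(T))=\ct(f(w,T))$.
\item For all $\sigma\in\F(\lambda)$,
\[\sum_{(w,T)\in f^{-1}(\sigma)}t^{\frac12(\ell(w)+\ell(wT)-|T|)}(1-t)^{|T|}=t^{N(\sigma)}(1-t)^{\des(\sigma)}.\]
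\end{enumerate}
\end{theorem}

Part (2) is proved in Section \ref{part2}, and the other two parts in Section \ref{part3}.

\section{The tableau formula in type $B$}\label{tabb}

In type $B_n$ the group $W$ is the same, but $(j,\oj)$ now denotes the root $\eps_j$. The fundamental weights are $\omega_k=e_k$ for $k<n$, and $\omega_n=\frac12e_n$. Let $\lambda$ be regular, written as in (\ref{lambda}). We spell out the modifications indicated in \cite[Section 5]{lenBC}.

The unprimed blocks are unchanged, while
\[\Gamma'_j:=\bigl((1,\oj),\dots,(j-1,\oj),(j,\oj)\bigr).\]
For $k<n$, the sequence $\Gamma(k)$ consists of the head $\Gamma'_1\dots\Gamma'_k$ and the same tail as before. For $k=n$ we put $\Gamma(n):=\Gamma_1(n)\dots\Gamma_n(n)=\Psi$.

The proof of Lemma \ref{chain} applies as it stands: the roots $(j,\oj)$ with $j\le k$ now have $c=2$, and so they join the head. For $k=n$ we stop the segment at time $\frac12$. It then ends at $y+\omega_n$, and has crossed hyperplanes through $\frac12e_n$ with roots $\Gamma'_1\dots\Gamma'_n=\Gamma(n)$. Thus $\Gamma:=\Gamma(k_1)\dots\Gamma(k_m)$ is again a $\lambda$-chain that ends with $\Psi$.

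The groups of columns of a filling are now
\[\cC^i=C'_{i1}\dots C'_{ik_i}\,C_{i1}\dots C_{ik_i}\quad(k_i<n),\qquad \cC^i=C_{i1}\dots C_{in}\quad(k_i=n),\]
and $\cC^m$ again stops at $C_{m1}$. For a primed column $D$, condition (\ref{legal}) is relaxed to allow also $C(j)=\ov{D_p(j)}\le n$. In this new case, the last term of (\ref{stat}) is replaced by
\begin{equation}\label{statb}
\tfrac12N_{\ov b b}(U_j(D_p)),\qquad\text{where } b:=D_p(j).
\end{equation}
The content is
\begin{equation}\label{contentb}
\ct(\sigma):=\frac12\sum_{i:\,k_i<n}\eps(C'_{i1})+\frac12\sum_{i=1}^m\eps(C_{i1}).
\end{equation}
All other definitions, including those of $\des$ and $f$, are unchanged.

\begin{theorem}[Lenart {\cite[Theorem 5.1]{lenBC}}]
With these definitions, Theorems {\rm\ref{formula}} and {\rm\ref{main}} are also true in type $B$.
\end{theorem}

The next two sections treat both types at once.

\section{Proof of Theorem \ref{main} (2)}\label{part2}

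We follow certain vertices of the alcove walk, in the spirit of the one-skeleton galleries of \cite{gl2}. Cut $\Gamma$ into consecutive {\em pieces}, namely the heads and tails of its factors. In type $C$ we count the empty head of $\Gamma(1)$ as a piece, and in type $B$ we count $\Gamma(n)$ as a single piece. Suppose that there are $M$ pieces and that the $h$th lies in a factor $\Gamma(d_h)$. Put $p_h:=\frac12(e_{d_1}+\dots+e_{d_h})$, so that $p_0=0$ and $p_M=\lambda$. By Lemma \ref{chain} and its type $B$ version, every hyperplane of the $h$th piece contains $p_h$.

Let $g_h$ be the product of $w$ and the affine reflections of those terms of $T$ that lie in the first $h$ pieces. The linear part $u_h$ of $g_{h-1}$ is the permutation reached just before the $h$th piece. The reflections of that piece fix $p_h$, so
\[g_h(p_h)=g_{h-1}(p_h)=g_{h-1}(p_{h-1})+\tfrac12u_h(e_{d_h}).\]
Summing over $h$ gives
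\[w(\mu(T))=g_M(p_M)=\frac12\sum_{h=1}^M\eps(u_h[1,d_h]),\]
which is (\ref{content}) in type $C$ and (\ref{contentb}) in type $B$.\qed

\section{Proof of Theorem \ref{main} (1) and (3)}\label{part3}

A pair $u>us_\beta$ will be called an {\em edge}. Its {\em gap} is $g:=\frac12(\ell(u)-\ell(us_\beta)-1)$, and its {\em weight} is $(1-t)t^g$. The weight $\wt(w,T)$ of a decreasing or increasing chain is the product of the weights of its edges. For a decreasing chain, the lengths telescope:
\begin{equation}\label{term}
t^{\frac12(\ell(w)+\ell(wT)-|T|)}(1-t)^{|T|}=\wt(w,T)\,t^{\ell(wT)}.
\end{equation}

For a vector $y$, let $I_y(w)$ be the number of inversions $\alpha$ of $w$ with $\langle y,\alpha\rangle>0$. The next lemma is of a kind familiar from Dyer's theory of reflection orders \cite{dyer}.

\begin{lemma}\label{mirror}
Suppose that $y$ is orthogonal to $\beta\in\Phi^+$ and to no other positive root. Then the gap of an edge $u>us_\beta$ is $I_y(u)-I_y(us_\beta)$.
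\end{lemma}

\begin{proof}
The set $R:=\{\alpha\in\Phi:\langle y,\alpha\rangle>0\}$ is stable under $s_\beta$. So $u$ and $us_\beta$ send equally many elements of $R$ to negative roots. For any $w$, this number is $I_y(w)+|R\setminus\Phi^+|-I_{-y}(w)$. Hence $I_y$ and $I_{-y}$ drop by the same amount from $u$ to $us_\beta$. Their sum drops from $\ell(u)-1$ to $\ell(us_\beta)$.
\end{proof}

For $j\le d\le n$, consider the list of positions
\[L_j(d):=(d+1,\dots,n,\ \oj,\ \ov n,\dots,\ov{d+1}),\]
and put $L_j:=L_j(j)$. The positive roots are exactly the $(j,s)$ with $s\in L_j$.

\begin{lemma}\label{list}
{\rm(a)} Let $s\in L_j(d)$. Right multiplication by $(j,s)$ preserves the set of letters in the positions of $L_j(d)$ before $s$, and also the set of letters in those after $s$.

{\rm(b)} Let $s\in L_j$ and $a:=w(j)<b:=w(s)$. The gap of the edge $w(j,s)>w$ is $N_{ab}(Y)$, where $Y$ is the set of letters of $w$ in the positions of $L_j$ before $s$.
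\end{lemma}

\begin{proof}
(a) If $s=\oj$, no other position of the list is affected. Otherwise the only other effect is to exchange the letters in positions $\oj$ and $\ov s$, and these lie on the same side of $s$.

(b) Put $\xi_k:=k-n-1$ and $\xi_{\ov k}:=-\xi_k$ for $k\in\{1,\dots,n\}\setminus\{j\}$, and put $\xi_{\oj}:=0$. Then $\xi$ strictly increases along $L_j$. Let $y:=\xi_s\eps_j+\sum_{k\ne j}\xi_k\eps_k$. For $k\ne j$ we have $y_k<0$ and $|y_k|>|y_l|$ for all $l>k$, so $y$ pairs negatively with every root $(k,\cdot)$. Its pairing with $(j,s')$ has the sign of $\xi_s-\xi_{s'}$. So Lemma \ref{mirror} applies, and $I_y$ counts the positions before $s$ whose letter is smaller than the one in position $j$. By (a), the gap is $|\{c\in Y:c<b\}|-|\{c\in Y:c<a\}|=N_{ab}(Y)$.
\end{proof}

We come to the main point. Reading $t$ and $1-t$ as the weights of refusing and accepting an offer is a familiar device; it appears, for instance, in Martin's queues \cite{martin}. Lemma \ref{list} is what makes it available here.

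\begin{proposition}\label{scan}
Let $v\in W$ and $a:=v(j)$. Let $b>a$ be a letter of $v$ in a position of $L_j(d)$. The increasing chains from $v$ along $((j,s))_{s\in L_j(d)}$ that end with $b$ in position $j$ have total weight
\[(1-t)\,t^{N_{ab}(v[j+1,d])}.\]
\end{proposition}

\begin{proof}
Build a chain by visiting the positions $s\in L_j(d)$ in order. At each visit, say that the letter currently in position $j$ is {\em held}, and the one in position $s$ is {\em offered}. We may {\em pass}. If the offered letter is larger than the held one, we may instead {\em take} it, by applying $(j,s)$. By Lemma \ref{list}(a), a visit changes the set of letters in unvisited positions only by removing the offered letter. Likewise, it changes the set of letters in visited positions only by adding the letter left at $s$. Therefore, whatever we decide:
\begin{enumerate}
\item[(i)] each letter of $v$ in a position of $L_j(d)$ is offered exactly once;
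\item[(ii)] the visited positions contain exactly the letters passed so far and the letters formerly held.
\end{enumerate}

Call an offer {\em free} if it is larger than the held letter and smaller than $b$. To end with $b$, we must take $b$ and pass on every other offer that is not free. By (i), this rule succeeds whatever we do with the free offers. So our chains are the leaves of a finite binary tree, which branches at each free offer.

By Lemma \ref{list}(b), taking a letter contributes $1-t$, together with a factor $t$ for each letter that is jumped over in value and lies in $v[j+1,d]$ or in a visited position. The held letter climbs from $a$ to $b$, so the letters of $v[j+1,d]$, which never move, contribute $t^{N_{ab}(v[j+1,d])}$ in all. For the visited positions we use (ii). A formerly held letter is too small to be jumped over. A passed letter is never held, so it is later jumped over exactly once if its offer was free, and never otherwise.

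Thus the weight of a chain is $(1-t)\,t^{N_{ab}(v[j+1,d])}$, where $1-t$ comes from taking $b$, times $1-t$ for each free offer taken and $t$ for each free offer passed. The two factors at each node of the tree add up to $1$, so their products, summed over the leaves, give $1$.
\end{proof}

\begin{example}
Let $n=2$, $j=d=1$, $v=12$, and $b=\ov1$. The first offer is $2$. If we pass, the remaining offers are $\ov1,\ov2$; if we take it, they are $\ov2,\ov1$. The chains are
\[12<\ov1\,2,\qquad 12<21<\ov1\,\ov2,\qquad 12<21<\ov2\,1<\ov1\,2.\]
Their weights are $1-t$ times $t$, $(1-t)t$, and $(1-t)^2$, and they add up to $1-t$.
\end{example}

\begin{proposition}\label{block}
Consider a block $\Gamma'_j$ or $\Gamma_j(d)$ of $\Gamma(d)$. Let $D$ be a column of height $d$, primed if the block is. Let $v\in W$ and $C:=v[1,d]$. Consider the decreasing chains along the block that start at some $u$ with $u[1,d]=D$ and end at $v$. If the step $(D,C)$ is not legal, there are none. If it is legal, their total weight is $t^{N(D,C)}(1-t)^{\des(D,C)}$.
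\end{proposition}

\begin{proof}
The block consists of $(1,\oj),\dots,(j-1,\oj)$ and a {\em remainder}. For an unprimed block, the remainder is the reverse of $((j,s))_{s\in L_j(d)}$. For a primed block, it is empty in type $C$, and is the single root $(j,\oj)$ in type $B$. Among the first $d$ rows, the remainder affects only row $j$, and a row $r<j$ changes precisely when $(r,\oj)$ is used. So a chain as in the statement must begin with exactly $(r_1,\oj),\dots,(r_p,\oj)$, passing through the columns $D_0,\dots,D_p$, and $C$ must agree with $D_p$ outside row $j$. The edge given by $(r_q,\oj)$ goes down if and only if $D(r_q)>C(r_q)$, and it then lowers row $j$ too. The downward edges of the remainder also lower row $j$. Hence, if a chain exists, the step is legal.

Now let the step be legal, and read the chains backwards from $v$. They consist of an arbitrary increasing chain along the reversed remainder that brings $D_p(j)$ to position $j$, followed by $p$ forced edges, which do go up.

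If $C(j)=D_p(j)$, the first part is empty. Suppose that $C(j)<D_p(j)$. Since $D_p$ is a column that agrees with $C$ outside row $j$, the letter $D_p(j)$ occupies a position of $L_j(d)$ in $v$. For an unprimed block, Proposition \ref{scan} shows that the first part has total weight $(1-t)t^g$, where $g$ is the last term of (\ref{stat}). For a primed block in type $B$, the first part is a single edge. By Lemma \ref{list}(b), its gap counts the letters of $v[j+1,n]$ between $\ov{D_p(j)}$ and $D_p(j)$. This is (\ref{statb}), because the interval is symmetric under barring.

It remains to see that each forced edge has gap $\nu(E;r,j)$, where $E=D_{q-1}$ and $r=r_q$. Put $a:=E(r)$ and $b:=E(j)$. By Lemma \ref{list}, the gap counts the letters between $\ov b$ and $a$ in the positions of $L_r$ before $\oj$, and we may read them at the upper end of the edge. These positions are
\[r+1,\dots,j-1;\qquad j+1,\dots,n,\ \ov n,\dots,\ov{j+1};\qquad j,\ \ov r.\]
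The first two groups give the first two terms of (\ref{nu}). The third holds $b$ and $\ov a$, which are counted when $\ov n\le b<a$ and when $\ov n\le a<b$, respectively. This gives the last term of (\ref{nu}).
\end{proof}

For the final segment $\Psi$ we use the same interpolation between $\ell_+$ and $\ell$ as in \cite[Proposition 7.3]{lenBC}. Lemma \ref{mirror} replaces the case analysis made there.

\begin{proposition}\label{last}
For $v\in W$, we have $\sum_T\wt(v,T)\,t^{\ell(vT)}=t^{\ell_+(v)}$, where $T$ runs over the decreasing chains from $v$ along $\Psi$.
\end{proposition}

\begin{proof}
Write $\Psi=(\beta_1,\dots,\beta_K)$. Let $\ell_q(u)$ count the inversions of $u$ among $\beta_1,\dots,\beta_q$ and the roots $\eps_k-\eps_l$ with $k<l$. Thus $\ell_0=\ell_+$ and $\ell_K=\ell$. Fix $q$, and define $y$ by $y_k:=\tau(\beta_q)-2^k$. Then $\langle y,\eps_k-\eps_l\rangle>0$ for $k<l$, and $\langle y,\eps_k+\eps_l\rangle=2\tau(\beta_q)-2\tau(k,\ov l)$ for $k\le l$. As $\tau$ strictly increases along $\Psi$, Lemma \ref{mirror} applies to $\beta_q$, with $I_y=\ell_{q-1}$.

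If $\beta_q$ is not an inversion of $u$, then $t^{\ell_{q-1}(u)}=t^{\ell_q(u)}$. If it is, let $g$ be the gap of $u>us_{\beta_q}$. Then $\ell_q(u)=\ell_{q-1}(u)+1$ and $\ell_q(us_{\beta_q})=\ell_{q-1}(us_{\beta_q})=\ell_{q-1}(u)-g$, so
\[t^{\ell_{q-1}(u)}=t^{\ell_q(u)}+(1-t)t^g\,t^{\ell_q(us_{\beta_q})}.\]
Expanding $t^{\ell_0(v)}$ by these two rules, for $q=1,\dots,K$ in turn, produces the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main} (1)} and {\rm(3)}]
Let $\sigma$ be any filling. An element of $f^{-1}(\sigma)$ consists of two independent decreasing chains. The first runs along the blocks before $\Psi$, has the columns prescribed by $\sigma$, and ends at $C_{m1}$. The second is an arbitrary decreasing chain from $C_{m1}$ along $\Psi$. If some step of $\sigma$ is not legal, there is no first chain, by Proposition \ref{block}.

Now let $\sigma\in\F(\lambda)$, and sum (\ref{term}) over $f^{-1}(\sigma)$. The second chain contributes $t^{\ell_+(C_{m1})}$, by Proposition \ref{last}. In the first chain, sum over the part in the leftmost block, keeping the rest fixed. By Proposition \ref{block}, this yields the factor $t^{N(D,C)}(1-t)^{\des(D,C)}$ of the first step, which depends only on $\sigma$. Remove that block and repeat. The product of all the factors is $t^{N(\sigma)}(1-t)^{\des(\sigma)}$, which proves (3). This polynomial is nonzero, so $f^{-1}(\sigma)$ is not empty, and (1) follows.
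\end{proof}

\end{document}
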